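# Weighted Hurwitz numbers for Macdonald polynomials: positivity and monotone walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guay-Paquet and Harnad showed that content-weighted sums of Schur functions count weighted branched coverings of the sphere, or equivalently weighted monotone walks in $S_n$. Chapuy and Dołęga extended this to Jack polynomials. We extend it to Macdonald polynomials, for every weight function and two arbitrary ramification profiles. The coefficients are polynomials with nonnegative integer coefficients in two deformation parameters, and they count explicitly weighted monotone walks. The region of positivity is sharp. We also prove a connected positivity theorem in the power-sum basis.

## 1. Previous results and new results

### 1.1 What was known

Let $G(z)=\sum_{i\ge0}G_iz^i$.

**Schur functions.** For $G_0=1$, Guay-Paquet and Harnad [GH, Theorems 1.1 and 1.2] expanded
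$$\sum_\lambda\ \prod_{(i,j)\in\lambda}G(\beta(j-i))\,s_\lambda(X)s_\lambda(Y)$$
in power sums. The coefficient $H^d_G(\mu,\nu)$ of $\beta^dp_\mu(X)p_\nu(Y)$ is both a weighted sum of Hurwitz numbers and a weighted count of monotone walks.

**Jack polynomials.** Chapuy and Dołęga [CD] replaced Schur functions by Jack polynomials with parameter $\alpha=1+b$, and $j-i$ by $\alpha(j-1)-(i-1)$. For the resulting series $\tau$, the coefficients of $\alpha\log\tau$ are polynomials in $b$ and the $G_i$ with nonnegative coefficients. They count coverings by possibly non-orientable surfaces. To my knowledge, this is the strongest previous positive extension of [GH] for general $G$.

Ben Dali [B] deduced positivity of the marginal sums in the Matching-Jack conjecture. Monotone models appear in [BCD, CoD], and a realization on Hilbert schemes in [Mo].

**Macdonald polynomials.** Ben Dali and D'Adderio [BD] conjectured Macdonald analogues of the Jack positivity statements. They noted that no connection between Macdonald polynomials and maps was known, even conjecturally. Ben Dali, Bonzom and Dołęga [BBD] characterized the weighted Macdonald series by differential equations. Jing and Liu [JL] proved a positivity property of Macdonald characters in the variables $q-1$, $t-1$, $-v$; it concerns a linear weight. The parameters of the "quantum" Hurwitz numbers in [GH] enter only through $G$, so those series are still sums of Schur functions.

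I know of no earlier Macdonald version of the positivity and enumeration theorems of [GH] and [CD]. This paper proves one.

### 1.2 The series

Put $s=t^{-1}$ and define $b,\gamma,\alpha$ by
$$s=1-\gamma,\qquad q=1+\alpha\gamma,\qquad \alpha=1+b.$$
This differs from the parametrization in [BD]; see Corollary 4. Write $[k]_x=1+x+\dots+x^{k-1}$. For the box $\square$ in row $i$ and column $j$, set
$$\chi(\square)=q^{j-1}s^{i-1},\qquad c(\square)=\frac{\chi(\square)-1}{\gamma}.$$

Define symmetric functions $H_k$ and $g_k$ by
$$H(z)=\exp\Big(\sum_{k\ge1}\frac{1-s^k}{k}\,p_kz^k\Big)=\sum_{k\ge0}H_kz^k=1+\gamma\sum_{k\ge1}g_kz^k.$$
Thus $g_k$ is the one-row Hall–Littlewood function with parameter $s$:
$$g_k=\sum_{\rho\vdash k}\frac{\gamma^{\ell(\rho)-1}}{z_\rho}\prod_i[\rho_i]_s\;p_\rho. \tag{1}$$
Let $g_\mu=\prod_ig_{\mu_i}$, and let $(g^*_\mu)$ be the dual basis for the Macdonald scalar product.

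With $P_\lambda,Q_\lambda$ the Macdonald polynomials, define $N^d_G(\mu,\nu)$ by
$$\tau_G=\sum_\lambda\prod_{\square\in\lambda}G(\beta c(\square))\,P_\lambda(X)Q_\lambda(Y)=\sum_{d,\mu,\nu}\beta^dN^d_G(\mu,\nu)\,g_\mu(X)g^*_\nu(Y).$$
Equivalently, $N^d_G(\mu,\nu)=[\beta^dg_\mu]\,\Delta_Gg_\nu$, where
$$\Delta_GP_\lambda=\prod_{\square\in\lambda}G(\beta c(\square))\,P_\lambda.$$

Let $\gamma\to0$ with $\alpha>0$ fixed. Then $P_\lambda,Q_\lambda$ tend to Jack polynomials, and
$$c(\square)\to\alpha(j-1)-(i-1),\qquad g_\mu\to p_\mu,\qquad g_\nu^*\to \frac{p_\nu}{z_\nu\alpha^{\ell(\nu)}}.$$
So $\gamma=0$ gives the series of [CD]. Setting also $b=0$ gives that of [GH], with $N^d_G=z_\nu H^d_G$.

### 1.3 The walks

Define $a_m$ by
$$\sum_{m\ge0}a_mx^m=\frac{1-x}{(1-qx)(1-sx)}=\frac1{1-x}\sum_{r\ge0}\big(b\gamma\,\xi+\alpha\gamma^2\xi^2\big)^r,\qquad \xi=\frac{x}{1-x}. \tag{2}$$
The second equality follows from $1-qx=(1-x)(1-\alpha\gamma\xi)$ and $1-sx=(1-x)(1+\gamma\xi)$. Hence $a_m=1+mb\gamma+\cdots$ is a polynomial in $b\gamma$ and $\alpha\gamma^2$ with nonnegative integer coefficients.

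Let $\sigma\in S_n$ and $1\le k\le n$. Erase the letters greater than $k$ from the cycles of $\sigma$ to obtain $\sigma|_k\in S_k$. Write each cycle of $\sigma|_k$ as $(x_0\,x_1\cdots x_{m-1})$ with $x_0$ largest, and list the cycles by decreasing $x_0$. The first cycle contains $k$; call it the *root cycle*.

A **$k$-move** from $\sigma$ marks some letters smaller than $k$: at most one in the root cycle, and at most two in each other cycle. If the marked letters are $j_1,\dots,j_r$ in the order written, the move replaces $\sigma$ by
$$\sigma\zeta,\qquad \zeta=(k\,j_1)\cdots(k\,j_r).$$
Permutations are composed from right to left. The permutation $\zeta$ is an $(r+1)$-cycle, or the identity if $r=0$.

Each cycle $(x_0\cdots x_{m-1})$ of $\sigma|_k$ receives a factor:

| | no mark | $x_e$ marked | $x_e,x_{e'}$ marked, $e<e'$ |
|---|---|---|---|
| root cycle | $a_{m-1}$ | $\gamma\,a_{m-1-e}$ | not allowed |
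| other cycle | $1$ | $\alpha\gamma\,a_e$ | $\alpha\gamma^2a_e$ |

Let $\Omega$ be the product of these factors. The **weight** of the move is $\Omega/\gamma$ if $r\ge1$, and $(\Omega-1)/\gamma$ if $r=0$. By (2), it lies in $\mathbb N[b,\gamma]$.

A **monotone walk** of length $d$ consists of a $k_1$-move, then a $k_2$-move, and so on, with $k_1\le\dots\le k_d$. Its weight is the product of the weights of its moves, times $\prod_{k=1}^nG_{d_k}$, where $d_k$ is the number of $k$-moves.

For a composition $\nu$ of $n$, split $\{1,\dots,n\}$ into consecutive blocks of sizes $\nu_1,\nu_2,\dots$. Let $h_\nu$ have these blocks as its cycles, with $h_\nu(k+1)=k$ whenever $k$ and $k+1$ share a block.

A walk from $h_\nu$ to $\sigma$ gives a relation $h_\nu\zeta_1\cdots\zeta_d\,\sigma^{-1}=1$. This is the monodromy of an $n$-sheeted covering of the sphere. The covering has profiles $\nu$ and $\operatorname{type}(\sigma)$ over two points, and at most one ramification point over each of $d$ further points. Call the walk *connected* if the covering is connected, that is, if $h_\nu,\zeta_1,\dots,\zeta_d$ generate a transitive group.

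At $b=\gamma=0$, moves with $r=1$ have weight $1$ and all other moves have weight $0$. We then recover the weighted monotone walks of [GH].

### 1.4 New results

**Theorem 1.**

**(a)** For all $d\ge0$ and $\mu,\nu\vdash n$, the number $N^d_G(\mu,\nu)$ is the total weight of the monotone walks of length $d$ from $h_\nu$ to a permutation of type $\mu$. In particular,
$$N^d_G(\mu,\nu)\in\mathbb N[b,\gamma,G_0,G_1,\dots].$$

**(b)** Let $N^{d,\circ}_G(\mu,\nu)$ be the total weight of the connected walks. Then
$$\log\Big(\Delta_G\exp\sum_{m\ge1}w_mg_m\Big)=\sum_{r\ge1}\frac1{r!}\sum_{\nu\in\mathbb Z_{>0}^r}w_{\nu_1}\cdots w_{\nu_r}\sum_{d,\mu}\beta^dN^{d,\circ}_G(\mu,\nu)\,g_\mu.$$
Put $\varepsilon=d+2-\ell(\mu)-\ell(\nu)$, which is twice the genus in [GH]. There are $n_{ij}\in\mathbb N[G_0,G_1,\dots]$ such that
$$N^{d,\circ}_G(\mu,\nu)=\alpha^{\ell(\nu)-1}\sum_{\substack{i,j\ge0\\ i+2j\ge\varepsilon}}n_{ij}\,b^i\alpha^j\gamma^{\,i+2j-\varepsilon}.$$

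**(c)** Let $b,\gamma$ be real. All $N^d_G(\mu,\nu)$ are nonnegative for all $G$ with nonnegative coefficients if and only if $b\ge0$ and $\gamma\ge0$.

The next theorem extends the description in [GH] by coverings with arbitrary additional profiles. For $\lambda\vdash n$, rescale $P_\lambda$ to the form $\sum_\rho\theta_\rho(\lambda)g_\rho$ with $\theta_{1^n}(\lambda)=1$; Section 5 shows that this is possible. Define
$$K_\rho P_\lambda=\theta_\rho(\lambda)P_\lambda,\qquad \operatorname{Hur}(\rho^1,\dots,\rho^r;\mu,\nu)=z_\nu^{-1}[g_\mu]\,K_{\rho^1}\cdots K_{\rho^r}\,g_\nu.$$
At $b=\gamma=0$, the operator $K_\rho$ is multiplication by a class sum, so these are the ordinary Hurwitz numbers. Write $\ell^*(\rho)=n-\ell(\rho)$.

**Theorem 2.** For every partition $\kappa=(\kappa_1,\dots,\kappa_r)$,
$$S_\kappa(\mu,\nu):=z_\nu\sum_{\ell^*(\rho^i)=\kappa_i\ \forall i}\operatorname{Hur}(\rho^1,\dots,\rho^r;\mu,\nu)\ \in\ \mathbb N[b,\gamma].$$
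If $G(z)=\prod_i(1+u_iz)$, then
$$N^d_G(\mu,\nu)=\sum_{\kappa\vdash d}m_\kappa(u)\,S_\kappa(\mu,\nu).$$
If $G(z)=\prod_i(1-u_iz)^{-1}$, the same holds with the forgotten symmetric function $f_\kappa$ in place of $m_\kappa$.

For the power-sum basis we insert the factor $s\chi(\square)$, which equals $1$ at $\gamma=0$:
$$\widetilde\tau_G=\sum_\lambda\prod_{\square\in\lambda}s\chi(\square)\,G(\beta c(\square))\;P_\lambda(X)Q_\lambda(Y).$$
Let $\mathcal P=\mathbb Q_{\ge0}[b,\gamma,s,G_0,G_1,\dots]$.

**Theorem 3.** If $k$ is a part of $\mu$ or of $\nu$, then
$$\alpha[k]_q\cdot[\beta^dp_\mu(X)p_\nu(Y)]\log\widetilde\tau_G\ \in\ \mathcal P.$$
The statement is false if the factor $\chi(\square)$ is omitted.

At $\gamma=0$, Theorem 3 is the positivity theorem of [CD]. It also gives the weighted Hurwitz counterpart of the Macdonald $b$-conjecture [BD, Conjecture 8], up to a power of $t$. That paper uses the parameters $\gamma'=t-1$ and $b'=(q-t)/(t-1)$. Below, $J_\lambda$ is the integral form of $P_\lambda$, and $n(\lambda)=\sum_i(i-1)\lambda_i$.

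**Corollary 4.** In the series
$$\mathcal S=\sum_\lambda\frac{q^{n(\lambda')}t^{-2n(\lambda)}}{(1-t)^{|\lambda|}}\,\frac{J_\lambda(X)J_\lambda(Y)J_\lambda(W)}{\langle J_\lambda,J_\lambda\rangle_{q,t}},$$
specialize $p_k(W)=(1-v^k)/(1-t^k)$, where $v=1+\gamma'u$. Then for $\mu,\nu\vdash n$,
$$\frac{q^n-1}{t-1}\,[p_\mu(X)p_\nu(Y)]\log\mathcal S\ \in\ \mathbb Q_{\ge0}[b',\gamma',u,t^{-1}].$$

**Scope.** These results do not settle the $b$-conjecture, which concerns three arbitrary profiles. Our coverings are orientable and carry polynomial weights, so at $\gamma=0$ the model differs from that of [CD]. No Toda equations are claimed for $q\ne t$.

## 2. Facts about Macdonald polynomials

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$. We adjoin the $G_i$ and formal series in $\beta$ when needed. Put $M=(q-1)(1-s)=\alpha\gamma^2$.

Let $E$ be the algebra automorphism of $\Lambda[y]$ that fixes $y$ and sends $p_k$ to $p_k+(q^k-1)y^k$. For $f\in\Lambda$, write $Ef=\sum_ky^kE_kf$. The operators $E_k$ commute with each other, because translations commute.

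We use four standard facts. For (M1), (M2) and (M4) see [Mac, Chapter VI, §§4, 6, 8]. Fact (M3) is the vertex-operator form of Macdonald's operator. It is stated in [GHT] for modified Macdonald polynomials, whose parameters and alphabet are $(q,s)$ and $(s-1)X$ in our notation.

- **(M1)** The bases $P_\lambda$ and $Q_\lambda$ are dual, $Q_\lambda$ is a multiple of $P_\lambda$, and
$$\sum_\lambda P_\lambda(X)Q_\lambda(Y)=\exp\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_k(X)p_k(Y)}k.$$
- **(M2)** For every addable box $\square$ of $\lambda$, the coefficient of $P_{\lambda+\square}$ in $p_1P_\lambda$ is nonzero.
- **(M3)** Let $D=\sum_kH_kE_k$ and $B=(D-1)/M$. Then $BP_\lambda=B_\lambda P_\lambda$, where $B_\lambda=\sum_{\square\in\lambda}\chi(\square)$.
- **(M4)** The specialization $p_k\mapsto(1-v^k)/(1-t^k)$ sends $J_\lambda$ to $\prod_{(i,j)\in\lambda}(t^{i-1}-vq^{j-1})$.

Distinct partitions have distinct $B_\lambda$, since $q$ and $s$ are indeterminates.

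## 3. A substitute for the Jucys–Murphy elements

The auxiliary variable $y$ and the operator $Z$ below follow ideas of Nazarov–Sklyanin [NS], Carlsson–Mellit [CM] and Chapuy–Dołęga [CD]. The Jack case of Lemma 7 is in Mickler–Moll [MM]. Proposition 8 is a variant of the operator identities in [CD] and [BBD]. We give a short direct proof of the form we need.

Let $V=\Lambda[y]$, graded with $\deg y=1$, and let $\iota:\Lambda\to V$ be the inclusion. Define $\Lambda$-linear maps by
$$\vartheta(y^m)=H_m,\qquad T(y^m)=\sum_{i=0}^mH_iy^{m-i},\qquad R(y^m)=(qs)^my^m.$$
Put
$$Z=ERT,\qquad L=\frac{Z-1}{\gamma}.$$
Then $Z\iota=E\iota$ and $D=\vartheta E\iota$.

From the definition of $H(z)$,
$$E\,H(z)=H(z)\,\omega(zy),\qquad \omega(x)=\frac{(1-x)(1-qsx)}{(1-qx)(1-sx)}=1+\frac{Mx}{(1-qx)(1-sx)}. \tag{3}$$

**Lemma 5.** For $f\in\Lambda$,
$$Z(y^mf)=\Big(a_my^m+\gamma\sum_{e=1}^ma_{m-e}\,y^{m-e}g_e\Big)\,Ef. \tag{4}$$
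As operators on $V$,
$$Zy=qs\,yZ+Z\iota\vartheta y. \tag{5}$$

*Proof.* Let $\eta=\sum_mz^my^m$. Then $RT(\eta f)=H(z)f/(1-qszy)$. By (3),
$$Z(\eta f)=H(z)\,\frac{1-zy}{(1-qzy)(1-szy)}\,Ef. \tag{6}$$
The coefficient of $z^m$ is (4). For (5), apply $ER$ to the identity $Ty=yT+\iota\vartheta y$. ∎

Since $V=\iota\Lambda\oplus yV$, the rules
$$\mathcal B\iota=\iota B,\qquad \mathcal By=y(\mathcal B+Z) \tag{7}$$
define a degree-preserving operator $\mathcal B$ on $V$.

**Lemma 6.** We have $\vartheta\mathcal B=B\vartheta$ and $\mathcal BZ=Z\mathcal B$.

*Proof.* Iterating (7) gives
$$\mathcal B(\eta f)=\eta\,Bf+\frac{zy}{1-zy}\,Z(\eta f).$$
By (6) and (3), the last term is $M^{-1}H(z)(\omega(zy)-1)Ef$. Taking the coefficient of $z^m$, we obtain
$$(1+M\mathcal B)(y^mf)=y^mDf+E(H_mf)-H_m\,Ef. \tag{8}$$
Applying $\vartheta$ to the right side gives
$$H_mDf+D(H_mf)-H_mDf=D\vartheta(y^mf).$$
Hence $\vartheta\mathcal B=B\vartheta$.

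Next apply (8) to each term of $Ef=\sum_my^mE_mf$:
$$(1+M\mathcal B)Ef=\sum_my^mDE_mf+E(Df)-\sum_{m,j}y^jH_mE_jE_mf.$$
The two sums cancel, because $E_j$ and $E_m$ commute. So the commutator $C=[\mathcal B,Z]$ satisfies $C\iota=0$.

Finally, take the commutator of $\mathcal B$ with both sides of (5). Since $[\mathcal B,y]=yZ$ and $[\mathcal B,\iota\vartheta]=0$, we get
$$Cy+ZyZ=qs\,yZ^2+qs\,yC+C\iota\vartheta y+Z\iota\vartheta yZ.$$
By (5) and $C\iota=0$, this reduces to $Cy=qs\,yC$. Therefore $Cy^m\iota=0$ for all $m$, and $C=0$. ∎

**Lemma 7.** The degree $n$ part $V_n$ is a direct sum of lines $V_{\lambda,\square}$, indexed by the partitions $\lambda\vdash n$ and their addable boxes $\square$. On $V_{\lambda,\square}$ we have $\mathcal B=B_\lambda$ and $Z=\chi(\square)$.

*Proof.* For $n=0$ we have $\mathcal B=0$ and $Z=1$. Assume the claim for $n-1$.

By (7) and $V_n=\iota\Lambda_n\oplus yV_{n-1}$, the operator $\mathcal B$ is diagonalizable on $V_n$. Its $B_\lambda$-eigenspace $V_\lambda$ is the direct sum of the line through $P_\lambda$ and the lines $yV_{\lambda-\square,\square}$, for $\square$ removable. So $\dim V_\lambda$ is one more than the number of removable boxes. This is the number of addable boxes.

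By Lemma 6, $Z$ preserves $V_\lambda$, and on $V_\lambda$ we have
$$B\vartheta y=\vartheta\mathcal By=\vartheta y(B_\lambda+Z).$$
For $\square$ addable and $v\in V_\lambda$, let $\psi_\square(v)$ be the coefficient of $P_{\lambda+\square}$ in $\vartheta(yv)$. The last identity gives $\psi_\square\circ Z=\chi(\square)\,\psi_\square$. Moreover $\psi_\square\neq0$ by (M2), since $\vartheta(yP_\lambda)=\gamma p_1P_\lambda$.

Thus $Z$ has $\dim V_\lambda$ distinct eigenvalues $\chi(\square)$ on $V_\lambda$, which proves the claim. ∎

On $yV$ put $\Theta=\vartheta/\gamma$, so that $\Theta(y^mf)=g_mf$ for $m\ge1$.

**Proposition 8.** Let $\varphi$ be a function on the values $\chi(\square)$, and let $\Delta P_\lambda=\varphi_\lambda P_\lambda$, where $\varphi_\lambda=\prod_{\square\in\lambda}\varphi(\chi(\square))$. Then for $m\ge1$ and $f\in\Lambda$,
$$\Delta(g_mf)=\Theta\,\big(y\,\varphi(Z)\big)^m\,\iota\,\Delta f.$$

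*Proof.* Let $\Delta^\bullet$ act on $V_\lambda$ by the scalar $\varphi_\lambda$. It satisfies three relations:

- $\Delta^\bullet\iota=\iota\Delta$, because $P_\lambda\in V_\lambda$.
- $\Delta^\bullet y=y\,\varphi(Z)\Delta^\bullet$, because $yV_{\lambda,\square}\subset V_{\lambda+\square}$.
- $\Delta\vartheta=\vartheta\Delta^\bullet$, because by Lemma 6, $\vartheta$ maps $V_\lambda$ into the line through $P_\lambda$.

Apply these to $g_mf=\Theta y^m\iota f$. ∎

## 4. Proof of Theorem 1

Suppose that the root cycle of $\sigma|_k$ has length $m_0$ and the other cycles have lengths $m_1,m_2,\dots$. Put
$$\langle\sigma\rangle_k=y^{m_0-1}g_{m_1}g_{m_2}\cdots\in V.$$

**Lemma 9.** We have $L\langle\sigma\rangle_k=\sum\mathrm{weight}\cdot\langle\sigma\zeta\rangle_k$, where the sum runs over the $k$-moves from $\sigma$.

*Proof.* Since $\zeta\in S_k$, we have $(\sigma\zeta)|_k=(\sigma|_k)\zeta$. Right multiplication by $(k\,x)$ exchanges the images of $k$ and $x$. We treat the cycles in order.

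*Root cycle.* Marking $x_e$ cuts off the cycle $(x_1\cdots x_e)$. So the choices in the root cycle, with their factors, sum to the bracket in (4) with $m=m_0-1$.

*Another cycle, of length $m$.* Marking $x_e$ joins this cycle to the root cycle. A second mark $x_{e'}$ then cuts off $(x_{e+1}\cdots x_{e'})$. In that case the root cycle gains $i=m-(e'-e)$ letters, and for a given $i\in\{1,\dots,m-1\}$ the possible values of $e$ are $0,\dots,i-1$. With $A_i=a_0+\dots+a_{i-1}$, the choices in this cycle therefore sum to
$$g_m+\alpha\gamma A_m\,y^m+\alpha\gamma^2\sum_{i=1}^{m-1}A_i\,y^ig_{m-i}.$$
By (2) and (3), $\omega(x)=1+\alpha\gamma^2\sum_{i\ge1}A_ix^i$. So this sum equals $Eg_m$.

Since $E$ is multiplicative, (4) gives $Z\langle\sigma\rangle_k=\sum\Omega\,\langle\sigma\zeta\rangle_k$. Subtract $\langle\sigma\rangle_k$ and divide by $\gamma$. ∎

**Part (a).** Let $\nu=(\nu_1,\dots,\nu_r)$ be any composition. Proposition 8 and $\Delta_G1=1$ give
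$$\Delta_Gg_\nu=C_{\nu_r}\cdots C_{\nu_1}1,\qquad C_m=\Theta\big(y\,G(\beta L)\big)^m\iota. \tag{9}$$

We read (9) from right to left, starting from $1=\langle h_\nu\rangle_1$. By Lemma 9, $G(\beta L)$ applied to $\langle\sigma\rangle_k$ performs any number $d_k$ of $k$-moves, with the extra factor $\beta^{d_k}G_{d_k}$. It remains to check the passage from $k$ to $k+1$. At that stage $\sigma\in h_\nu S_k$, so $\sigma$ agrees with $h_\nu$ on all letters greater than $k$.

- If $k$ and $k+1$ share a block, then $\sigma(k+1)=k$. Hence $\langle\sigma\rangle_{k+1}=y\langle\sigma\rangle_k$.
- If $k<n$ ends a block, then $\sigma$ preserves $\{1,\dots,k\}$, so $k+1$ is a fixed point of $\sigma|_{k+1}$. Hence $\langle\sigma\rangle_{k+1}=\iota\Theta y\langle\sigma\rangle_k$.
- If $k=n$, then $\Theta y\langle\sigma\rangle_n=g_{\operatorname{type}(\sigma)}$.

These are exactly the remaining operators in (9). This proves (a), for all compositions $\nu$.

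**Part (b).** The orbits of the group generated by $h_\nu,\zeta_1,\dots,\zeta_d$ are unions of blocks. A $k$-move marks only letters in the orbit of $k$. Unmarked non-root cycles have factor $1$, and the rules use only the relative order of letters.

So a walk restricts to a connected walk on each orbit, and its weight is the product of their weights. Conversely, monotonicity determines a unique way to interleave walks on disjoint sets of blocks. The first identity now follows from (a) and the exponential formula.

For the second identity, treat $b,\alpha,\gamma$ as independent symbols of degrees $1,2,-1$. By (2), each $a_m$ is homogeneous of degree $0$. In $\Omega$, each join contributes $\alpha\gamma$, of degree $1$, and each cut contributes $\gamma$, of degree $-1$. So a move has degree $1+\#\text{joins}-\#\text{cuts}$, and a walk has degree $d+\ell(\nu)-\ell(\mu)$.

A transposition that links two previously unlinked sets of blocks is a join. Hence a connected walk has at least $\ell(\nu)-1$ joins. Its weight is therefore $\alpha^{\ell(\nu)-1}$ times a homogeneous polynomial of degree $\varepsilon$ with nonnegative integer coefficients. This is the stated form.

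**Part (c).** Sufficiency follows from (a). For necessity, take $G=1+z$. By (a),
$$N^1_G\big((2),(2)\big)=b,\qquad N^1_G\big((3),(1^3)\big)=(1+b)^2\gamma.$$
Nonnegativity of these two numbers forces $b\ge0$ and then $\gamma\ge0$. ∎

**Example.** For $G=1+z$, $n=3$ and $d=1$, the walks give the following values of $N^1_G(\mu,\nu)$.

| | $\mu=(3)$ | $\mu=(2,1)$ | $\mu=(1^3)$ |
|---|---|---|---|
| $\nu=(3)$ | $3b+(b^2+\alpha)\gamma$ | $3+b\gamma$ | $0$ |
| $\nu=(2,1)$ | $\alpha(2+b\gamma)$ | $b+\alpha\gamma$ | $1$ |
| $\nu=(1^3)$ | $\alpha^2\gamma$ | $3\alpha$ | $0$ |

The eigenvalues of this matrix are $3\alpha+\alpha^2\gamma$, $b$ and $\gamma-3$. They are the sums $\sum_{\square\in\lambda}c(\square)$ for $\lambda=(3),(2,1),(1^3)$, as they must be.

## 5. Proof of Theorem 2

Put $v=1-\gamma u$ and specialize
$$p_k\longmapsto\frac{1-v^k}{1-s^k}=(vt)^k\,\frac{1-v^{-k}}{1-t^k}.$$
Then $H(z)$ becomes $(1-vz)/(1-z)$, so every $g_k$ becomes $u$. By (M4) and homogeneity, $J_\lambda$ becomes
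$$t^{|\lambda|+n(\lambda)}\prod_{\square\in\lambda}(v-\chi(\square))=t^{|\lambda|+n(\lambda)}(-\gamma)^{|\lambda|}\prod_{\square\in\lambda}(u+c(\square)).$$
Comparing leading coefficients in $u$ shows that the coefficient of $g_1^{|\lambda|}$ in $P_\lambda$ is nonzero. So the $\theta_\rho(\lambda)$ are defined, and
$$\sum_\rho\theta_\rho(\lambda)\,u^{\ell(\rho)}=\prod_{\square\in\lambda}(u+c(\square)).$$

Let $c(\lambda)$ be the multiset of values $c(\square)$, for $\square\in\lambda$. The last identity says that $\sum_{\ell^*(\rho)=j}K_\rho$ acts on $P_\lambda$ by $e_j(c(\lambda))$. Thus $S_\kappa(\mu,\nu)$ is the matrix entry, in the basis $(g_\mu)$, of the operator with eigenvalues $e_\kappa(c(\lambda))$.

As in [GH], the two formulas for $N^d_G$ now follow from the Cauchy identities
$$\prod_{i,j}(1+u_ix_j)=\sum_\kappa m_\kappa(u)e_\kappa(x),\qquad \prod_{i,j}(1-u_ix_j)^{-1}=\sum_\kappa f_\kappa(u)e_\kappa(x).$$
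In particular, $S_\kappa(\mu,\nu)$ is the coefficient of $u_1^{\kappa_1}\cdots u_r^{\kappa_r}$ in $N^{|\kappa|}_G(\mu,\nu)$ for $G=\prod_{i\le r}(1+u_iz)$. By Theorem 1(a), it lies in $\mathbb N[b,\gamma]$. ∎

## 6. Proof of Theorem 3 and Corollary 4

The power sums are not positive combinations of the $g_\mu$, so Theorem 1 does not apply directly. The extra factor $\chi$ allows us to remove the signs by means of (5).

Let $\Delta$ be the operator of Proposition 8 for $\varphi(Z)=Z\,G(\beta L)$. It is invertible, since $G_0$ is an indeterminate. Abbreviate $\mathsf G=G(\beta L)$, which commutes with $Z$. All these operators act on the alphabet $X$.

**Step 1: a formula for the conjugated power sums.** By Proposition 8, for $m\ge1$,
$$\Delta H_m\Delta^{-1}=\vartheta y\mathsf G\,(Zy\mathsf G)^{m-1}Z\iota.$$
Replace each of the $m-1$ factors $Zy$ using (5). Each choice of the term $Z\iota\vartheta y$ breaks the product into two operators on $\Lambda$. Summing over all choices gives
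$$\Delta H(z)\Delta^{-1}=\big(1-\gamma U(z)\big)^{-1},\qquad U(z)=\sum_{m\ge1}z^m(qs)^{m-1}\,\Theta y\mathsf G\,(yZ\mathsf G)^{m-1}Z\iota.$$
The coefficients of $U$ commute, because they are conjugate to multiplication operators. Since $zH'(z)/H(z)=\gamma\sum_k[k]_sp_kz^k$, taking logarithmic derivatives yields
$$\mathcal W_k:=\Delta\,[k]_sp_k\,\Delta^{-1}=[z^k]\ zU'(z)\sum_{j\ge0}\gamma^jU(z)^j. \tag{10}$$
Since $q=1+\alpha\gamma\in\mathcal P$, each coefficient of $\mathcal W_k$ in $\beta$ is a $\mathcal P$-linear combination of products of $\iota$, $y$, $\Theta y$, $L$ and $Z$.

**Step 2: these five operators are positive.** Call a series *positive* if its coefficients in the monomials $\beta^dy^mp_\mu(X)p_\nu(Y)$ lie in $\mathcal P$.

The operators $\iota$, $y$ and $\Theta y$ preserve positivity, by (1). So does the derivation
$$\partial=\sum_{k\ge1}\alpha[k]_q\,y^k\frac{\partial}{\partial p_k(X)},$$
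and $E=e^{\gamma\partial}$. By (1), (2) and (4), for positive $f\in\Lambda$ we have
$$Z(y^mf)=(y^m+\gamma f_1)(f+\gamma f_2)$$
with $f_1,f_2$ positive. Hence $Z$ and $L$ preserve positivity.

**Step 3: induction on the degree.** Write $\tau=\widetilde\tau_G$ and $F=\log\tau=\sum_{n\ge1}F_n$, where $F_n$ has degree $n$ in each alphabet. By (M1), $F$ is symmetric in $X$ and $Y$, and
$$\tau=\Delta\exp\sum_{k\ge1}\frac{[k]_s}{\alpha[k]_q}\,\frac{p_k(X)p_k(Y)}k.$$
Differentiating gives
$$k\,\alpha[k]_q\,\frac{\partial F}{\partial p_k(Y)}=(\tau^{-1}\mathcal W_k\,\tau)\cdot1, \tag{11}$$
where $\tau$ on the right acts by multiplication.

Multiplication by $\tau$ commutes with $\iota$, $y$, $\Theta$, $R$ and $T$. Therefore $\tau^{-1}Z\tau=e^{EF-F}Z$. Write
$$e^{EF-F}=\exp\Big(\sum_{r\ge1}\frac{\gamma^r}{r!}\,\partial^{r-1}(\partial F)\Big)=1+\gamma\Phi.$$
Then
$$\tau^{-1}Z\tau=(1+\gamma\Phi)Z,\qquad \tau^{-1}L\tau=L+\Phi Z. \tag{12}$$

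We prove by induction on $n$ that $\alpha[k]_q\,\partial F_n/\partial p_k(Y)$ is positive for every $k$. Assume this for all $m<n$; for $n=1$ there is nothing to assume. By symmetry, $\partial F_m$ is positive for $m<n$. Hence $\Phi$ is positive in $Y$-degrees below $n$.

By (10), (12) and Step 2, the right side of (11) is then positive in $Y$-degrees below $n$. Its component of $Y$-degree $n-k$ is $k\,\alpha[k]_q\,\partial F_n/\partial p_k(Y)$. This completes the induction. Together with the symmetry in $X$ and $Y$, it proves the positivity in Theorem 3.

**Step 4: the factor $\chi$ is needed.** By Theorem 1, the operator with eigenvalues $\sum_{\square\in\lambda}c(\square)$ sends $g_2$ to $bg_2+g_1^2$, and $g_1^2$ to $\alpha g_2$. Since $(1+s)p_2=2g_2-\gamma g_1^2$, its diagonal entry at $p_2$ is $b-\alpha\gamma/2$.

If $\chi$ is omitted, the quantity in Theorem 3 for $d=1$ and $\mu=\nu=(2)$ is therefore
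$$\tfrac14\,G_0G_1(1+s)(2b-\alpha\gamma).$$
This is negative when $b=0$, $0<\gamma<1$ and all $G_i=1$. Every element of $\mathcal P$ is nonnegative there. ∎

**Proof of Corollary 4.** By (M4),
$$\mathcal S=\sum_\lambda\prod_{\square\in\lambda}\chi(\square)\,\frac{v\chi(\square)-1}{t-1}\;P_\lambda(X)Q_\lambda(Y),\qquad \frac{v\chi-1}{t-1}=u+(u\gamma+s)\,c.$$
So $\mathcal S$ is $\widetilde\tau_G$ for $\beta=1$ and $G(z)=u+(u\gamma+s)z$, with the degree $n$ part multiplied by $t^n$. Moreover,
$$\frac{q^n-1}{t-1}=s\sum_iq^{\nu_1+\dots+\nu_{i-1}}\,\alpha[\nu_i]_q.$$
Apply Theorem 3 to each part $\nu_i$. The claim follows because $s=t^{-1}$, $t=1+\gamma'$, $\gamma=\gamma't^{-1}$ and $b=b'+\gamma'+b'\gamma'$. ∎
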